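\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\crs}{\operatorname{cr}}
\newcommand{\rcr}{\overline{\operatorname{cr}}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\cp}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On geometric drawings of $K_n$ that need not be $3$--decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Abrego, Fern\'andez--Merchant, Lea\~nos and Salazar proved that
$3$--decomposable rectilinear drawings of $K_n$ have at least
$\frac{2}{27}(15-\pi^2)\binom n4-O(n^3)$ crossings, where
$\frac{2}{27}(15-\pi^2)\approx 0.380029$. The same bound has been conjectured
for all rectilinear drawings, for which the best constant so far has been
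$277/729\approx 0.379972$. We prove this conjecture with a strictly larger
constant: every rectilinear, and indeed every pseudolinear, drawing of $K_n$
has at least $0.380033\binom n4-O(n^3)$ crossings. The proof measures how far
a point set is from being $3$--decomposable. What this distance can save in
$(\le k)$--sets with $k>4n/9$ is outweighed by what it costs for $k\le 4n/9$.
\end{abstract}

\section{Introduction}

The best known rectilinear drawings of $K_n$ resemble one another. Their
vertices gather in three groups of about $n/3$ points, and a line can cut each
group off from the other two. \'Abrego, Fern\'andez--Merchant, Lea\~nos and
Salazar~\cite{afls} formalized this as follows.

\medskip
\noindent{\bf Definition } A point set in general position is
$3$--\emph{decomposable} if it has a partition into sets $A,B,C$ of equal size
whose orthogonal projections appear in the orders $ABC$, $BAC$ and $BCA$ on
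three suitable directed lines. The same term applies to the rectilinear
drawing of $K_n$ on that set.
\medskip

They proved that such a drawing has at least
$\frac2{27}(15-\pi^2)\binom n4-O(n^3)$ crossings (see also~\cite{sym}).
Optimal drawings are conjectured to be $3$--decomposable whenever $3$ divides
$n$~\cite{sym}. Accordingly, the same bound has been conjectured for the
rectilinear crossing number $\rcr(K_n)$ itself; see~\cite{fl}.

\subsection{The main result}

We remove the hypothesis of $3$--decomposability, and we also raise the
constant. Recall that a drawing is \emph{pseudolinear} if its edges extend to
an arrangement of pseudolines. All implied constants in this paper are
absolute.

\begin{theorem}\label{thm:main}
The number $\crs(\dd)$ of crossings in any rectilinear or pseudolinear drawing
$\dd$ of $K_n$ satisfies $\crs(\dd)\ge q\binom n4-O(n^3)$, where
\[
q=\frac{2}{27}(15-\pi^2)+\frac1{24^4}
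+\frac2{27}\sum_{s\ge6}\frac1{s^2+s}
\left(\frac1{(s^2+s-8)^2}-\frac1{(s^2+s)^2}\right)>0.380033 .
\]
\end{theorem}

The best previous constant for arbitrary drawings, in both settings, is
$277/729\approx0.379972$, due to \'Abrego, Cetina, Fern\'andez--Merchant,
Lea\~nos and Salazar~\cite{central}. The best constructions give $0.380450$ in
the rectilinear and $0.380439$ in the pseudolinear setting~\cite{ongoing}.
Theorem~\ref{thm:main} thus removes about one eighth of the gap. It is new
even for $3$--decomposable drawings.

As in~\cite{af,lvww} and the later work on this problem, we count crossings
through $(\le k)$--sets. A $(\le k)$--\emph{set} of a point set $S$ is a
nonempty subset of at most $k$ points that a line separates from the rest of
$S$. Let $\chi_{\le k}(S)$ be the number of these subsets. We compare it with
\begin{equation}\label{eq:Z}
Z(k,n):=\frac32k^2+\frac32\Bigl(k-\frac n3\Bigr)_+^2
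+n^2\Biggl(\sum_{s\ge2}\frac{(1-a_sx)_+^2}{6s(s+1)}+\frac x9(1-16x)_+\Biggr),
\end{equation}
where $y_+=\max\{y,0\}$ and
\[
x=\frac{3(n-2k)}n,\qquad
a_s=\begin{cases}\binom{s+1}2&\text{if }s\le5,\\[2pt]
\binom{s+1}2-4&\text{if }s\ge6.\end{cases}
\]

\begin{theorem}\label{thm:ksets}
For every set $S$ of $n$ points in general position there is a number $D\ge0$
such that
\begin{itemize}
\item[(a)] $\displaystyle\sum_{1\le k\le4n/9}(n-2k)
\bigl(\chi_{\le k}(S)-Z(k,n)\bigr)\ge\frac{Dn^2}{270}-O(n^3)$;
\item[(b)] $\chi_{\le k}(S)\ge Z(k,n)-D-O(n)$ for $4n/9<k\le 47n/96$; and
\item[(c)] $\chi_{\le k}(S)\ge Z(k,n)-3D-O(n)$ for $47n/96<k<n/2$.
\end{itemize}
If $S$ is $3$--decomposable, then one can take $D=0$.
\end{theorem}

Up to terms of lower order, the first two summands of~\eqref{eq:Z} are the
general lower bound of Aichholzer, Garc\'\i a, Orden and Ramos~\cite{agor}.
In the same sense, $Z(k,n)$ equals the bound of~\cite{afls,sym} for
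$3$--decomposable sets when $k\le47n/96$, and it is larger when $k>47n/96$.
The number $D$ measures the failure of $3$--decomposability. What makes
Theorem~\ref{thm:ksets} useful is that the gain in~(a) is linear in $D$, with
a coefficient large enough to pay for the losses in~(b) and~(c).

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:ksets}, which is proved in Section~\ref{sec:ksets}.
Section~\ref{sec:remarks} lists what remains open. One calculation is deferred
to the Appendix.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\dd$ be rectilinear, with vertex set $S$. By~\cite{af,lvww},
\begin{equation}\label{eq:cr}
\crs(\dd)=\sum_{1\le k<n/2}(n-2k)\,\chi_{\le k}(S)+O(n^3).
\end{equation}
If $\dd$ is pseudolinear, the same identity holds with $\chi_{\le k}(S)$
replaced by the parameter $\eta_{\le k}$ of an associated circular sequence
(see~\cite{af} or~\cite[Section~2]{central}). Proposition~\ref{prop:main}
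below gives (a)--(c) for that parameter, so the following argument covers both
cases.

The weights $n-2k$ add up to $n^2/324+O(n)$ over $4n/9<k<n/2$, and to
$n^2/9216+O(n)$ over $47n/96<k<n/2$. Also $D=O(n^2)$, by~(a). Since
\[
\frac1{324}+\frac2{9216}<\frac1{270},
\]
Theorem~\ref{thm:ksets} and~\eqref{eq:cr} give
$\crs(\dd)\ge\sum_{1\le k<n/2}(n-2k)Z(k,n)-O(n^3)$.

We have $Z(k,n)=n^2z(x)$, where
\[
z(x)=\frac38\Bigl(1-\frac x3\Bigr)^2+\frac{(1-x)_+^2}{24}
+\sum_{s\ge2}\frac{(1-a_sx)_+^2}{6s(s+1)}+\frac x9(1-16x)_+ .
\]
This function has bounded variation on $[0,3]$, and the values of $x$ are
spaced $6/n$ apart. Hence
\[
\crs(\dd)\ge\frac{n^4}{18}\int_0^3xz(x)\,dx-O(n^3)
=\frac43\binom n4\int_0^3xz(x)\,dx-O(n^3).
\]
From $\int_0^{1/a}x(1-ax)^2dx=1/(12a^2)$ and
$\int_0^{1/a}x^2(1-ax)\,dx=1/(12a^3)$ we get
\[
\frac43\int_0^3xz(x)\,dx=\frac38+\frac1{216}
+\frac1{54}\sum_{s\ge2}\frac1{s(s+1)a_s^2}+\frac1{24^4}.
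\]
Partial fractions give $\sum_{s\ge2}s^{-3}(s+1)^{-3}=79/8-\pi^2$, so this
number is $q$. Keeping only the terms $s=6,7,8$ of the series in
Theorem~\ref{thm:main}, we find
$q>0.3800293+(301+52+15+5)\cdot10^{-8}>0.380033$. \qed

\section{Proof of Theorem~\ref{thm:ksets}}\label{sec:ksets}

We pass to circular sequences, and there we define a substitute for a
$3$--decomposition that every sequence has.

\subsection{Circular sequences and frames: reduction to
Proposition~\ref{prop:main}}

Let $H=\binom n2$. A \emph{circular sequence}~\cite{gp} on an $n$--set $S$ is
a sequence $(\pi_t)_{t\in\mathbb Z}$ of permutations of $S$ in which each step
transposes two adjacent elements and $\pi_{t+H}$ is the reverse of $\pi_t$. We
call $t$ the \emph{time}. Each pair is swapped exactly once in any $H$
consecutive steps, and $2H$ consecutive steps form a \emph{period}.

The \emph{gate} of a transposition is $i$ if it exchanges the elements in
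positions $i$ and $i+1$. In a period each pair is swapped twice, at gates $i$
and $n-i$ for some $i$. For $k<n/2$, let $\eta_{\le k}$ be the number of
transpositions in a period with gate at most $k$. Let $G_k$ be the graph on
$S$ formed by the pairs swapped at gates strictly between $k$ and $n-k$. Its
number of edges is
\begin{equation}\label{eq:eG}
e(G_k)=\binom n2-\eta_{\le k}.
\end{equation}
We put $k_0=\lfloor4n/9\rfloor$.

Let $Q\subseteq S$. Positions and gates \emph{in $Q$} are computed after
deleting the elements outside $Q$. An element is \emph{extreme} in $Q$ if at
some time it is leftmost in $Q$. A \emph{sweep} of $Q$ is a linear order of
$Q$ such that, for each $v\in Q$, there is a time at which the elements of $Q$
to the left of $v$ are exactly its predecessors in that order.

\medskip
\noindent{\bf Definition } A \emph{frame} consists of
\begin{itemize}
\item[(i)] sets $S=S_0\supset S_1\supset\dots\supset S_J$, with
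$0\le J\le n/18$, such that each $T_j=S_{j-1}\setminus S_j$ consists of three
extreme elements of $S_{j-1}$; and
\item[(ii)] three sweeps of $S_J$.
\end{itemize}
For $v\in S_J$, let $\rho(v)\ge1$ be the least of its positions in the three
sweeps. For $v\in S$, let
\[
E(v)=\sum_{1\le j\le J,\ v\in S_j}\bigl(\deg(v,T_j)-1\bigr)_+ ,
\]
where $\deg(v,T_j)$ counts the neighbors of $v$ in $T_j$ in the graph
$G_{k_0}$. The \emph{defect} of the frame is $D=\Delta+E$, where
\[
\Delta=\sum_{v\in S_J}\rho(v)-\sum_{i=1}^{|S_J|}\lceil i/3\rceil,
\qquad E=\sum_{v\in S}E(v).
\]
Since $\rho$ takes each value at most three times, $\Delta\ge0$. Clearly
$D=O(n^2)$.

\begin{proposition}\label{prop:main}
Consider statements (a)--(c) of Theorem~\ref{thm:ksets} for an arbitrary
circular sequence, with $\eta_{\le k}$ in place of $\chi_{\le k}(S)$. Then (b)
and (c) hold for the defect $D$ of every frame, and (a) holds for the defect
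of some frame.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ksets}]
After a small perturbation, no two lines spanned by $S$ are parallel.
Projecting $S$ onto a rotating line then gives a circular sequence with
$\eta_{\le k}=\chi_{\le k}(S)$ (see~\cite{gp,lvww}), and
Proposition~\ref{prop:main} applies. If $S$ is $3$--decomposable, there are
permutations that begin with $A$, with $B$ and with $C$. These form a frame
with $J=0$ and defect $0$, so (b) and (c) hold with $D=0$. Inequality (a)
remains true when $D$ is lowered to $0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Fix a circular sequence on $S$. We may assume that $n\ge18$.

\subsubsection{Bounding $\eta_{\le k}$ for $k>4n/9$}

Fix $k$ with $4n/9<k<n/2$, and put $m=n-2k$ and $N=n/3$, so that $x=m/N<1/3$.
In this part all edges are edges of $G_k$, which is a subgraph of $G_{k_0}$.
We write $e(R)$ for the number of edges inside $R$, and $e(U,V)$ for the
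number between $U$ and $V$. We also put $\partial R=e(R,S\setminus R)$.

We begin with a form of Lov\'asz's lemma on halving lines~\cite{lovasz}. It is
also behind the degree inequality used in~\cite{bs,afls}.

\begin{lemma}\label{lem:balance}
At any time, the numbers of neighbors of an element $v$ on its right and on
its left differ by at most $m$.
\end{lemma}

\begin{proof}
During the next $H$ steps, $v$ moves right past each element now on its right,
and left past each element now on its left. It passes its neighbors exactly
when it goes through one of the gates $k+1,\dots,n-k-1$. There are fewer than
$m$ such gates, and the passages of $v$ through any one gate alternate in
direction.
\end{proof}

The next lemma is responsible for the improvement over
$\frac2{27}(15-\pi^2)$. It halves two sets at the price of a single cut. The
cut is a ham--sandwich cut, as in Willard's partitions~\cite{willard}.

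\begin{lemma}\label{lem:bisect}
If $R$ is the disjoint union of $R_1,R_2\subseteq S$, then
\[
e(R_1)+e(R_2)\le\frac12\left(\binom{|R_1|}2+\binom{|R_2|}2
+m|R|+\partial R\right).
\]
\end{lemma}

\begin{proof}
Let $U_t$ consist of the first $\lfloor|R|/2\rfloor$ elements of $R$ at time
$t$. The sets $U_0$ and $U_H$ are disjoint and miss at most one element of
$R$, and $|U_t\cap R_1|$ changes by at most one in each step. So
$|U_t\cap R_1|=\lfloor|R_1|/2\rfloor$ at some time $t$. Then $U=U_t$ and
$V=R\setminus U$ split both $R_1$ and $R_2$ as evenly as possible. Hence at
most half of the pairs in $R_i$ lie inside $U$ or inside $V$.

Now sum Lemma~\ref{lem:balance} at time $t$ over $v\in U$. The edges inside
$U$ cancel, and so $e(U,V)\le m|U|+e(U,S\setminus R)$. Likewise
$e(U,V)\le m|V|+e(V,S\setminus R)$. Therefore $2e(U,V)\le m|R|+\partial R$.
\end{proof}

Fix a frame. An element $v\in T_j$ gets \emph{rank} $r(v)=j$, and its
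\emph{home} is a permutation in which it is leftmost in $S_{j-1}$. An element
$v\in S_J$ gets rank $r(v)=J+\rho(v)$. Its \emph{color} is one of the three
sweeps in which it has position $\rho(v)$. Its home is a permutation in which
the elements of $S_J$ to its left are its predecessors in that sweep. Elements
of the same color have distinct ranks, each rank occurs at most three times,
and
\begin{equation}\label{eq:ranks}
\sum_{v\in S}r(v)=\sum_{i=1}^n\lceil i/3\rceil+\Delta
=\frac{n^2}6+\Delta+O(n).
\end{equation}

If $u$ is to the left of $v$ in the home of $v$, then $r(u)<r(v)$. If moreover
$uv$ is an edge, we call it an \emph{arc} from $u$ to $v$. An edge that is not
an arc in either direction is \emph{free}. Let $\nu(t)$ be the number of
elements of rank at most $t$.

\begin{lemma}\label{lem:arcs}
Let $t\ge0$ be real.
\begin{itemize}
\item[(i)] There are at most $mn/2$ free edges, and at most $m\nu(t)$ arcs
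from ranks $\le t$ to ranks $>t$.
\item[(ii)] If $r(v)>t$, then at most $r(v)-t+E(v)$ arcs enter $v$ from ranks
$>t$.
\item[(iii)] At most $\Delta$ arcs are \emph{bichromatic}, that is, join
elements of $S_J$ of different colors.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:balance} in the home of $v$. The number of free edges
at $v$, plus its outdegree, minus its indegree, is at most $m$. Summing over
$S$ gives the first bound. Summing over the elements of rank at most $t$, a
set that no arc enters, gives the second.

(ii) For each integer $i$ with $t<i<r(v)$, set aside at most one arc into $v$.
If $i\le J$, take an arc from $T_i$. If $i>J$, take the arc from the element
in position $i-J$ of the sweep that is the color of $v$. This accounts for
every relevant arc from an element $u\in S_J$, because the position $p$ of $u$
in that sweep satisfies $t<r(u)\le J+p<r(v)$. At most $E(v)$ arcs remain.

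(iii) Let the color classes have sizes $b_1,b_2,b_3$. There are
$\sum_{v\in S_J}(\rho(v)-1)$ pairs $(u,v)$ such that $u$ precedes $v$ in the
sweep that is the color of $v$. These include all arcs inside $S_J$, and
exactly $\sum_i\binom{b_i}2$ of them are monochromatic. This leaves
$\sum_v\rho(v)-\sum_i\binom{b_i+1}2$ pairs. That is at most $\Delta$, since
$\sum_i\binom{b_i+1}2$ is a sum of $|S_J|$ positive integers, none used more
than three times.
\end{proof}

We now cut the ranks into layers. Put $\varepsilon=0$ if $x\ge1/16$, that is,
if $k\le47n/96$, and put $\varepsilon=1$ otherwise. Given
$0=t_0<t_1<\dots<t_d=N$, \emph{layer} $i$ is the interval $(t_{i-1},t_i]$ for
$i<d$, and layer $d$ is $(t_{d-1},\infty)$. For $r$ in layer $i$, define
\[
c(r)=m(d-i+\varepsilon)+\gamma_i(r-t_{i-1}),\qquad
\gamma_i=\begin{cases}1/2&\text{if $\varepsilon=1$ and $i\ge d-1$},\\
1&\text{otherwise.}\end{cases}
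\]

\begin{claim}\label{cla:layers}
One can choose $d\ge2$ and $t_1,\dots,t_{d-1}$ so that
\begin{itemize}
\item[(i)] $c(t_1),\dots,c(t_d)$ have a common value $\lambda$;
\item[(ii)] $t_{d-2}\ge n/18$ if $\varepsilon=1$; and
\item[(iii)] $mn/2+3\int_0^Nc(r)\,dr=n^2/2-Z(k,n)$.
\end{itemize}
\end{claim}

This claim concerns only the numbers $k$ and $n$. It is proved in the
Appendix.

\begin{proposition}\label{pro:central}
For every frame and every $k$ with $4n/9<k<n/2$,
\[
\eta_{\le k}\ge Z(k,n)-(1+2\varepsilon)\Delta-E-O(n).
\]
\end{proposition}

\begin{proof}
Take the layers of Claim~\ref{cla:layers}, and assign each element to the
layer of its rank. We first show that
\begin{equation}\label{eq:count}
e(G_k)\le\frac{mn}2+\sum_{v\in S}c(r(v))+E+2\varepsilon\Delta .
\end{equation}
By Lemma~\ref{lem:arcs}(i), there are at most $mn/2$ free edges and at most
$m\sum_{i=1}^{d-1}\nu(t_i)$ arcs between different layers. An element of layer
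$i$ contributes $m(d-i)$ to the latter sum. By Lemma~\ref{lem:arcs}(ii), an
element $v$ of layer $i$ receives at most $r(v)-t_{i-1}+E(v)$ arcs from its
own layer. This proves~\eqref{eq:count} if $\varepsilon=0$.

If $\varepsilon=1$, we count the arcs inside layer $d-1$ and inside layer $d$
differently. These two layers lie in $S_J$, by Claim~\ref{cla:layers}(ii). For
each color, apply Lemma~\ref{lem:bisect} to the sets $R_1,R_2$ of elements of
that color in the two layers. An edge leaving $R=R_1\cup R_2$ is free, or is
an arc from a rank $\le t_{d-2}$, or is a bichromatic arc. Summing over the
three colors, Lemma~\ref{lem:arcs} gives
\[
\sum\bigl(m|R|+\partial R\bigr)\le
m\bigl(n-\nu(t_{d-2})\bigr)+mn+m\nu(t_{d-2})+2\Delta=2mn+2\Delta .
\]
A monochromatic subset $R'$ of layer $i$ has distinct ranks, so
$\binom{|R'|}2\le\sum_{v\in R'}(r(v)-t_{i-1})$. Adding the bichromatic arcs,
we find that the number of arcs inside layer $d-1$ or inside layer $d$ is at
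most
\[
mn+2\Delta+\frac12\sum_{i=d-1}^{d}\ \sum_{v\text{ in layer }i}
\bigl(r(v)-t_{i-1}\bigr).
\]
The term $mn$ is the sum over $S$ of the term $m\varepsilon$ in $c$. So
\eqref{eq:count} holds in this case too.

Next let $\psi(r)=c(r)-\lambda+N-r$. In layer $i$ we have
$c(r)=\lambda-\gamma_i(t_i-r)$. Thus $\psi\ge0$ on $(0,N]$ and $\psi\le0$
beyond $N$, and the values and the total variation of $\psi$ on $(0,N]$ are
$O(n)$. Since each rank occurs at most three times,
\[
\sum_{v\in S}\psi(r(v))\le3\int_0^N\psi+O(n)
=3\int_0^Nc-n\lambda+\frac{n^2}6+O(n).
\]
With~\eqref{eq:ranks}, this gives
$\sum_vc(r(v))\le3\int_0^Nc+\Delta+O(n)$. The proposition now follows
from~\eqref{eq:count}, Claim~\ref{cla:layers}(iii) and~\eqref{eq:eG}.
\end{proof}

\subsubsection{Bounding $\eta_{\le k}$ for $k\le4n/9$}

Here we remove three extreme elements at a time. This induction is due to
Aichholzer, Garc\'\i a, Orden and Ramos~\cite{agor}, and the triples of
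Lemma~\ref{lem:net} are their simplicial half--nets~\cite{agor2}, adapted to
circular sequences. What we add is an explicit surplus at each step, which
will later control the defect.

For distinct $u,v\in Q\subseteq S$, let $\cp(u,v)$ be the set of elements of
$Q$ to the left of the pair when $uv$ is changed into $vu$. Then
$|\cp(u,v)|+|\cp(v,u)|=|Q|-2$. If $u$ is leftmost in $Q$ at time $t$, then
within $Q$ it only moves right during $[t,t+H]$, and only moves left during
$[t-H,t]$. This has the following consequence.

\begin{remark}\label{rem:cap}
Let $u\ne v$ be leftmost in $Q$ at times $t$ and $t'$ respectively, where
$t<t'<t+2H$. Between these times they swap an odd number of times, hence once,
and the swap occurs within $H$ steps of both $t$ and $t'$. So the set of
elements of $Q$ to the left of both grows from $\emptyset$ to $\cp(u,v)$ as
$u$ moves right, and then shrinks to $\emptyset$ as $v$ moves left, one
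element at a time.
\end{remark}

\begin{lemma}\label{lem:net}
If $|Q|\ge3$, there are distinct $a,b,c\in Q$, leftmost in $Q$ at times
$t_a<t_b<t_c<t_a+2H$, such that each of $\cp(a,b)$, $\cp(b,c)$, $\cp(c,a)$ has
at most $(|Q|-2)/2$ elements. At any time, at most $(|Q|-2)/2$ elements of $Q$
are to the right of all of $a,b,c$.
\end{lemma}

\begin{proof}
Let $a$ be leftmost at time $t_a=0$. Let $v_1,\dots,v_p$ be the successive
leftmost elements until $a$ is leftmost again. The sets $\cp(a,v_1)$,
$\cp(v_i,v_{i+1})$ and $\cp(v_p,a)$ are empty, and so $|\cp(a,v_p)|=|Q|-2$.
Hence there is an $i$ with $|\cp(a,v_i)|\le(|Q|-2)/2<|\cp(a,v_{i+1})|$. Take
$b=v_i$ and $c=v_{i+1}$. By Remark~\ref{rem:cap}, at any time the elements to
the left of all of $a,b,c$ lie in one of the three caps. Reversing the
permutation gives the last statement.
\end{proof}

Put $S_0=S$. For $1\le j\le k_0/2$, let $T_j$ be a triple given by
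Lemma~\ref{lem:net} for $Q=S_{j-1}$, and put $S_j=S_{j-1}\setminus T_j$ and
$n_j=n-3j$. For a transposition $\tau$ of two elements of $S_j$, let
$g_j(\tau)$ be its gate in $S_j$, and let $h_j(\tau)$ be the number of
elements of $T_j$ to its left. Thus $g_{j-1}(\tau)=g_j(\tau)+h_j(\tau)$. Put
$k_j=k_0-2j$, and note that $k_j<n_j/2$. We have
\begin{equation}\label{eq:two}
h_j(\tau)\le2\quad\text{whenever}\quad g_j(\tau)\le k_j .
\end{equation}
Indeed, otherwise at least $n_j-k_j+1>(n_j+1)/2$ elements of $S_{j-1}$ would
be to the right of all of $T_j$, contrary to Lemma~\ref{lem:net}.

Write $T_j=\{a,b,c\}$. For $v\in T_j$, let $<_v$ be the order in which $v$
passes the elements of $S_j$ while moving right, during $[t_v,t_v+H]$. While
moving left it passes them in the same order. Let $F_v(i)$ and $L_v(i)$ be the
sets of the first $i$ and the last $i$ elements in $<_v$. The elements of
$S_j$ to the left of $v$ form a set $F_v(i)$ while $v$ moves right, and a set
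$L_v(i)$ while $v$ moves left. In particular, both $<_v$ and its reverse are
sweeps of $S_j$.

For $1\le i\le n_j/2$, define
\begin{gather*}
C_j(i)=\bigl(F_a(i)\cap L_c(i)\bigr)\cup\bigl(F_b(i)\cap L_a(i)\bigr)
\cup\bigl(F_c(i)\cap L_b(i)\bigr),\\
\sigma_j(i)=\min\{3i,n_j\}-|C_j(i)|\ge0 .
\end{gather*}
The union is disjoint, because $F_v(i)\cap L_v(i)=\emptyset$, and it grows
with $i$.

\begin{lemma}\label{lem:gate}
For $1\le i\le k_j$, the sum of $2-h_j(\tau)$ over the transpositions $\tau$
in a period with $g_j(\tau)=i$ is at least
$3i-|C_j(i)|=(3i-n_j)_++\sigma_j(i)$.
\end{lemma}

\begin{proof}
Apply Remark~\ref{rem:cap} to $a$ and $c$ on $[t_a,t_c]$, with $Q=S_{j-1}$.
The set $\cp(a,c)$ has at least $(n_j+1)/2$ elements, and at least
$(n_j-1)/2\ge i$ of them are in $S_j$. So there is a subinterval of
$[t_a,t_c]$ throughout which the first $i$ elements of $S_j$ are to the left
of both $a$ and $c$, and such that these elements form $F_a(i)$ at its start
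and $L_c(i)$ at its end. This subinterval contains at least
$i-|F_a(i)\cap L_c(i)|$ transpositions with $g_j=i$, each to the left of both
$a$ and $c$.

Argue likewise for $b,a$ on $[t_b,t_a+2H]$ and for $c,b$ on $[t_c,t_b+2H]$.
Altogether we count at least $3i-|C_j(i)|$ transpositions, with multiplicity.
Modulo $2H$ the three intervals cover each step twice, so the multiplicity is
at most $2$. A transposition counted once has $h_j\le1$, one counted twice has
$h_j=0$, and the others have $h_j\le2$ by~\eqref{eq:two}.
\end{proof}

\begin{proposition}\label{pro:surplus}
Let $B_j=\sum_{i=1}^{k_j}(n-2i-4j)\,\sigma_j(i)\ge0$. Then
\[
\sum_{k=1}^{k_0}(n-2k)\bigl(\eta_{\le k}-Z(k,n)\bigr)
\ge\sum_{1\le j\le k_0/2}B_j-O(n^3).
\]
\end{proposition}

\begin{proof}
Let $w_k=n-2k$ for $k\le k_0$ and $w_k=0$ for $k>k_0$, and let
$f(i)=\sum_{k\ge i}w_k$. Define $\Phi_j=\sum_\tau f(g_j(\tau)+2j)\ge0$, summing
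over the transpositions of two elements of $S_j$ in a period. Then
$\Phi_0=\sum_kw_k\eta_{\le k}$. We estimate $\Phi_{j-1}-\Phi_j$.

Each element of $T_j$ goes through each gate of $S_{j-1}$ twice in a period,
and only six transpositions involve two elements of $T_j$. So the
transpositions involving $T_j$ contribute to $\Phi_{j-1}$ at least
\[
6\sum_{i\ge1}f(i+2j)-O(n^2)=6\sum_kw_k(k-2j)_+-O(n^2).
\]
A transposition inside $S_j$, with $g_j=i$ and $h_j=h$, contributes
$f(i+h+2j-2)-f(i+2j)$ to the difference. If $i>k_j$, this is nonnegative,
because $f(i+2j)=0$. If $i\le k_j$, it is at least $(2-h)w_{i+2j}$, because
$h\le2$ and $w$ is nonincreasing. Lemma~\ref{lem:gate}, with $k=i+2j$, now
gives
\[
\Phi_{j-1}-\Phi_j\ge
\sum_kw_k\bigl(6(k-2j)_++(3k-n-3j)_+\bigr)+B_j-O(n^2).
\]
Sum this over $j$. For $k\le k_0$, the coefficient of $w_k$ becomes
$\frac32k^2+\frac32(k-n/3)_+^2-O(n)$. This is $Z(k,n)-O(n)$, since $x\ge1/3$.
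\end{proof}

\subsubsection{Bounding the defect}

Put $\ell=n/18$. For $1\le j\le\ell$, let $y_j=2\ell-j\ge\ell$. Then
$k_j\ge n_j/3$, and
\begin{equation}\label{eq:gaps}
k_j-\frac{n_j}3=y_j+O(1),\qquad \frac{n_j}2-k_j=\ell+\frac j2+O(1).
\end{equation}
For $i\ge n_j/3$ we have $\sigma_j(i)=|S_j\setminus C_j(i)|$, which is
nonincreasing in $i$. Define
\[
I_j=\sum_{i=1}^{k_j}\sigma_j(i),\qquad u_j=\sigma_j(k_j).
\]

\begin{lemma}\label{lem:defect}
For each integer $J$ with $1\le J\le\ell$ there is a frame with
\[
\Delta\le I_J+(\ell+J/2)\,u_J+O(n)\qquad\text{and}\qquad
E\le2\sum_{j=1}^Ju_j .
\]
\end{lemma}

\begin{proof}
Use $S_0,\dots,S_J$, together with either the three sweeps $<_v$, $v\in T_J$,
or their three reverses. Let $\rho^+$ and $\rho^-$ be the function $\rho$ for
these two choices. For all $v\in S_J$ we have $\rho^+(v)+\rho^-(v)\le n_J+1$.
If $v\in C_J(i)$, then both $\rho^+(v)\le i$ and $\rho^-(v)\le i$. Hence
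\[
\tfrac12\bigl(\rho^+(v)+\rho^-(v)\bigr)\le
1+\bigl|\{i:1\le i\le n_J/2,\ v\notin C_J(i)\}\bigr| .
\]
Sum over $v$, using $n_J-|C_J(i)|=(n_J-3i)_++\sigma_J(i)$ and
$\sum_{i\ge0}(n_J-3i)_+=\sum_{i=1}^{n_J}\lceil i/3\rceil$. It follows that one
of the two choices has $\Delta\le\sum_{1\le i\le n_J/2}\sigma_J(i)$. The terms
with $i>k_J$ are at most $u_J$, so~\eqref{eq:gaps} gives the bound on
$\Delta$.

Now let $j\le J$, $a\in T_j$ and $v\in F_a(k_j)\cup L_a(k_j)$. One of the two
swaps of $a$ and $v$ has at most $k_j-1$ elements of $S_j$ to its left. Its
gate in $S_{j-1}$ is thus at most $k_j+2=k_{j-1}$. By repeated use
of~\eqref{eq:two}, its gate in $S$ is at most $k_0$. So $av$ is not an edge of
$G_{k_0}$. Consequently, each element of $C_j(k_j)$ has at most one neighbor
in $T_j$. Each of the other $u_j$ elements of $S_j$ has at most three. This
gives the bound on $E$.
\end{proof}

\begin{proposition}\label{pro:defect}
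There is a frame whose defect $D$ satisfies
$\sum_{1\le j\le\ell}B_j\ge Dn^2/270-O(n^3)$.
\end{proposition}

\begin{proof}
Let $D$ be the least defect of the frames in Lemma~\ref{lem:defect}. Add up
the bounds of that lemma for $J=1,\dots,\lfloor\ell\rfloor$. The coefficient
of $u_j$ in the sum is $\ell+j/2+2(\ell-j)+O(1)=\frac32y_j+O(1)$. Since
$u_j\le n$ and $D=O(n^2)$, we obtain
\begin{equation}\label{eq:average}
\ell D\le\sum_{1\le j\le\ell}\Bigl(I_j+\frac32y_ju_j\Bigr)+O(n^2).
\end{equation}

On the other hand, $\sigma_j(i)\ge u_j$ for $n_j/3\le i\le k_j$, so
$I_j\ge y_ju_j-O(n)$ by~\eqref{eq:gaps}. The weights in $B_j$ satisfy
$n-2i-4j\ge2\ell+2(k_j-i)$. Therefore
\begin{align*}
B_j&\ge2\ell I_j+y_j^2u_j-O(n^2)\ \ge\ \ell\,(2I_j+y_ju_j)-O(n^2)\\
&\ge\frac{6\ell}5\Bigl(I_j+\frac32y_ju_j\Bigr)-O(n^2).
\end{align*}
Sum over $j$ and apply~\eqref{eq:average}, noting that $6\ell^2/5=n^2/270$.
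\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:main}}

Proposition~\ref{pro:central} gives (b) and (c) for every frame.
Propositions~\ref{pro:surplus} and~\ref{pro:defect} give a frame that
satisfies~(a). \qed

\section{Concluding remarks}\label{sec:remarks}

Scheinerman and Wilf~\cite{sw} identified $\lim\rcr(K_n)/\binom n4$ with the
infimum in Sylvester's four point problem. So, for any distribution in the
plane that gives measure zero to every line, four independent points are in
convex position with probability greater than $0.380033$.

We have not determined this limit, and we do not expect $q$ to be its value.
The conjecture that optimal drawings are $3$--decomposable also remains open,
since our proof bypasses it. Finally, for arbitrary point sets we prove
$\chi_{\le k}(S)\ge Z(k,n)-O(n)$ only on weighted average over $k$. We do not
know whether it holds for each $k>4n/9$ separately.

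\section*{Appendix: Proof of Claim~\ref{cla:layers}}

For a list of numbers $\omega=(\omega_1,\dots,\omega_s)$ with sum $|\omega|$,
define
\[
V(\omega)=\max_{y\in\mathbb R}
\Bigl(y-\frac12\sum_{i=1}^s(y-\omega_ix)^2\Bigr).
\]
The maximum is attained at $\Lambda=(1+|\omega|x)/s$, where
$\sum_i(\Lambda-\omega_ix)=1$. The maximized expression equals
$V(\omega)-\frac s2(y-\Lambda)^2$. So appending an entry $w$ to the list gives
\begin{equation}\label{eq:append}
V(\omega,w)=V(\omega)-\frac{s(\Lambda-wx)^2}{2(s+1)}
=V(\omega)-\frac{\bigl(1-(sw-|\omega|)x\bigr)^2}{2s(s+1)}.
\end{equation}
We use two families of lists of length $s$:
\[
\alpha_s=(0,1,\dots,s-1)\quad(s\ge1),\qquad
\beta_s=(1,1,2,2,3,4,\dots,s-2)\quad(s\ge6).
\]
In passing from $\alpha_s$ to $\alpha_{s+1}$ we have
$sw-|\omega|=\binom{s+1}2$. In passing from $\beta_s$ to $\beta_{s+1}$ we have
$sw-|\omega|=\binom{s+1}2-4$. Moreover $V(\alpha_1)=1/2$, and
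\[
V(\alpha_6)=\frac1{12}+\frac52x-\frac{35}4x^2,\qquad
V(\beta_6)=\frac1{12}+\frac{13}6x-\frac{41}{12}x^2,
\]
so that $V(\beta_6)=V(\alpha_6)-\frac x3(1-16x)$.

Let $s\ge2$ be the least integer with $a_sx\ge1$. If $\varepsilon=0$, then
$3\le s\le6$, and we take $\omega=\alpha_s$ and $d=s$. If $\varepsilon=1$,
then $s\ge6$, and we take $\omega=\beta_s$ and $d=s-2$. In both
cases~\eqref{eq:append} yields
\begin{equation}\label{eq:V}
V(\omega)=\frac12-\frac{(1-x)^2}4-\sum_{j\ge2}\frac{(1-a_jx)_+^2}{2j(j+1)}
-\frac x3(1-16x)_+ .
\end{equation}
The least of the numbers $\Lambda-\omega_ix$ is $(1-\binom s2x)/s$ in the
first case, and $(1-(\binom s2-4)x)/s$ in the second. It is positive, because
$a_{s-1}x<1$.

Define the thresholds by
\[
t_i-t_{i-1}=\frac N{\gamma_i}\bigl(\Lambda-(d-i+\varepsilon)x\bigr),
\qquad i=1,\dots,d .
\]
The list $\omega$ consists of the numbers $d-i+\varepsilon$, each taken
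$1/\gamma_i$ times. Hence these lengths are positive and add up to $N$. Since
$m=Nx$, we have $c(t_i)=N\Lambda$ for every $i$, which is~(i).

If $\varepsilon=1$, the first six entries of $\omega$ give $6\Lambda-13x\le1$.
As $x<1/16$,
\[
\frac{t_{d-2}}N=1-4\Lambda+6x\ge\frac13-\frac{8x}3>\frac16,
\]
which is~(ii).

Finally, $\int_0^Nc=N^2\bigl(\Lambda-\frac12\sum_i(\Lambda-\omega_ix)^2\bigr)
=N^2V(\omega)$, and so
\[
\frac{n^2}2-\frac{mn}2-3\int_0^Nc
=n^2\Bigl(\frac12-\frac x6-\frac{V(\omega)}3\Bigr).
\]
By~\eqref{eq:V} and the identity
$\frac13-\frac x6+\frac{(1-x)^2}{12}=\frac38(1-\frac x3)^2+\frac{(1-x)^2}{24}$,
the right side equals $n^2z(x)=Z(k,n)$. This is~(iii). \qed

\begin{thebibliography}{99}

\bibitem{sym} B.M.~\'Abrego, M.~Cetina, S.~Fern\'andez--Merchant,
J.~Lea\~nos, and G.~Salazar, $3$--symmetric and $3$--decomposable geometric
drawings of $K_n$, {\it Discrete Appl. Math.} {\bf 158} (2010), 1240--1258.

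\bibitem{central} B.M.~\'Abrego, M.~Cetina, S.~Fern\'andez--Merchant,
J.~Lea\~nos, and G.~Salazar, On $(\le k)$--edges, crossings, and halving lines
of geometric drawings of $K_n$, {\it Discrete Comput. Geom.} {\bf 48} (2012),
192--215.

\bibitem{af} B.M.~\'Abrego and S.~Fern\'andez--Merchant, A lower bound for the
rectilinear crossing number, {\it Graphs Combin.} {\bf 21} (2005), 293--300.

\bibitem{afls} B.M.~\'Abrego, S.~Fern\'andez--Merchant, J.~Lea\~nos, and
G.~Salazar, On $3$--decomposable geometric drawings of $K_n$, arXiv:0712.4255
(2007).

\bibitem{ongoing} O.~Aichholzer, F.~Duque, R.~Fabila--Monroy,
O.E.~Garc\'\i a--Quintero, and C.~Hidalgo--Toscano, An ongoing project to
improve the rectilinear and the pseudolinear crossing constants,
{\it J. Graph Algorithms Appl.} {\bf 24} (2020), 421--432.

\bibitem{agor} O.~Aichholzer, J.~Garc\'\i a, D.~Orden, and P.~Ramos, New lower
bounds for the number of $(\le k)$--edges and the rectilinear crossing number
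of $K_n$, {\it Discrete Comput. Geom.} {\bf 38} (2007), 1--14.

\bibitem{agor2} O.~Aichholzer, J.~Garc\'\i a, D.~Orden, and P.~Ramos, New
results on lower bounds for the number of $(\le k)$--facets,
{\it European J. Combin.} {\bf 30} (2009), 1568--1574.

\bibitem{bs} J.~Balogh and G.~Salazar, $k$--sets, convex quadrilaterals, and
the rectilinear crossing number of $K_n$, {\it Discrete Comput. Geom.}
{\bf 35} (2006), 671--690.

\bibitem{fl} R.~Fabila--Monroy and J.~L\'opez, Computational search of small
point sets with small rectilinear crossing number,
{\it J. Graph Algorithms Appl.} {\bf 18} (2014), 393--399.

\bibitem{gp} J.E.~Goodman and R.~Pollack, On the combinatorial classification
of nondegenerate configurations in the plane,
{\it J. Combin. Theory Ser. A} {\bf 29} (1980), 220--235.

\bibitem{lovasz} L.~Lov\'asz, On the number of halving lines,
{\it Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} {\bf 14} (1971),
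107--108.

\bibitem{lvww} L.~Lov\'asz, K.~Vesztergombi, U.~Wagner, and E.~Welzl, Convex
quadrilaterals and $k$--sets, in {\it Towards a Theory of Geometric Graphs}
(J.~Pach, ed.), Contemp. Math. 342, AMS (2004), 139--148.

\bibitem{sw} E.R.~Scheinerman and H.S.~Wilf, The rectilinear crossing number
of a complete graph and Sylvester's ``four point problem'' of geometric
probability, {\it Amer. Math. Monthly} {\bf 101} (1994), 939--943.

\bibitem{willard} D.E.~Willard, Polygon retrieval, {\it SIAM J. Comput.}
{\bf 11} (1982), 149--165.

\end{thebibliography}
\end{document}
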